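\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}{Definition}
\DeclareMathOperator{\ex}{ex}
\DeclareMathOperator{\tr}{tr}
\newcommand{\ff}{\mathbb F}
\newcommand{\cL}{\mathcal L}
\newcommand{\cP}{\mathcal P}
\newcommand{\cR}{\mathcal R}

\begin{document}
\title{Capacity and Share Size in Secure Locally Repairable Storage}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A secret is stored on $n$ nodes so that any $m$ nodes recover it, any $\ell$ nodes learn nothing, and each node can be repaired from $r$ others. Agarwal and Mazumdar bounded the size of the secret and attained their bound, for suitable lengths, over an exponentially large alphabet. We determine the secrecy capacity for all parameters in terms of a condition on multigraphs. We then prove that it cannot in general be attained over alphabets of polynomial size. For an infinite family of parameters, every capacity-achieving scheme has shares of $\Omega(n^{1/4}/\log n)$ bits, whether or not it is linear and however its recovery sets are chosen. For linear schemes, superpolynomial alphabets are necessary on a positive fraction of the parameters with $\sqrt n\ll r\ll n$. Shares of $O(\min\{n,\,r^2+r\log n\})$ bits always suffice.
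\end{abstract}

\section{Introduction}

A secret sharing scheme \cite{Sha,Bla} encodes a secret into $n$ shares so that large sets of shares determine it and small sets are independent of it. When the shares sit on the nodes of a storage system, it should also be possible to rebuild a lost share from a few others. This is the defining property of locally repairable codes (LRC) \cite{GHSY}.

Agarwal and Mazumdar \cite{AM} studied the two requirements together. Suppose that the secret has $k$ symbols, any $m$ shares recover it, any $\ell$ shares reveal nothing, and every share is a function of $r$ others. They proved that
\begin{equation}\label{eq:AM}
k+\ell\le m-\left\lfloor \frac{m}{r+1}\right\rfloor
\end{equation}
and gave matching constructions \cite[Theorems 2 and 5]{AM}. These results can also be derived from the work of Rawat et al.\ \cite{RKSV}.

Two questions remain. First, the constructions assume that $r+1$ divides $n$, or that a distance-optimal LRC is available, and for other lengths \eqref{eq:AM} need not be attainable. Second, their alphabets are exponential in $n$, whereas Shamir's scheme and the LRCs of Tamo and Barg \cite{TB} use alphabets of size $O(n)$. For $(r+1)\mid n$, the second question was related in \cite{AM} to maximally recoverable (MR) codes \cite{GHJY}, and linearized Reed--Solomon codes have since reduced the alphabet to $n^{O(r)}$ \cite{MK,JLBK}. To our knowledge, it has not been ruled out that polynomial alphabets achieve the capacity for all parameters. This paper rules it out.

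\subsection{Contributions and organization}

\begin{enumerate}
\item \emph{Capacity for every length.} The capacity equals the value in \eqref{eq:AM} or is exactly one less, according to whether a certain multigraph exists (Theorem~\ref{thm:cap} in Section~\ref{sec:cap}). It is attained with shares of $O(\min\{n,r^2+r\log n\})$ bits.

\emph{Comparison with earlier work:} The multigraph condition is due to Khabbazian \cite{Kha}, who showed that it governs the best distance of a linear LRC, extending Wang and Zhang \cite{WZ}. He also connected it with graphs of large girth. We give a short proof that covers nonlinear schemes and every $\ell$.

\item \emph{Polynomial alphabets do not suffice.} Our main result is Theorem~\ref{thm:main} in Section~\ref{sec:size}. For every large $r$ there are parameters with $n=\Theta(r^2)$ for which \eqref{eq:AM} is attainable, but only with shares of
\[
\Omega(\sqrt r/\log r)=\Omega(n^{1/4}/\log n)
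\]
bits. Nothing is assumed about the encoder or the recovery sets.

\item \emph{Linear schemes.} For linear schemes this behavior is not confined to special parameters. When $\sqrt n\ll r\ll n$, a superpolynomial field is needed for at least about $1/48$ of all pairs $(n,m)$ (Theorem~\ref{thm:lin}).

\emph{Comparison with earlier work:} Superpolynomial field sizes are known to be necessary for linear MR codes on a prescribed grid \cite{GHK,KLR}. For linear MR codes with disjoint groups and one local parity per group, the known lower bound is of order $nr$, due to Gopi, Guruswami and Yekhanin \cite{GGY}; see the survey \cite{BG}. Their method applies a second moment estimate to a random hyperplane. It was used for prescribed overlapping groups in \cite{ML}, and it is the basis of our proof too. We add three ingredients: a version of the method that does not need linearity, exponentially many test patterns built from chains of overlapping groups, and a proof that the parameters alone force such chains.

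\item \emph{What is not settled.} For $n=\Theta(r^2)$ the worst-case share size lies between $\Omega(\sqrt r/\log r)$ and $O(r^2)$ bits, and we do not determine the exponent. For $(r+1)\mid n$ we obtain only a polynomial lower bound on the alphabet (Corollary~\ref{cor:div}). In particular, the field size problem for MR codes with disjoint groups remains open.
\end{enumerate}

\section{Secrecy capacity for every length}\label{sec:cap}

Throughout, $1\le r<n$ and $0\le \ell<m\le n$, and $\Sigma$ is an alphabet of size $q\ge2$. Entropies are $q$-ary and $\log$ is to base $2$. We use the model of \cite{AM}.

\begin{definition}
An $(n,k,\ell,m,r)_q$-scheme is a randomized encoding of a uniform secret $S\in\Sigma^k$ into shares $C=(C_1,\dots,C_n)\in\Sigma^n$ such that:
\begin{enumerate}
\item (Recovery) $H(S\mid C_M)=0$ whenever $|M|=m$;
\item (Security) $H(S\mid C_J)=H(S)$ whenever $|J|=\ell$;
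\item (Locality) each $i$ has a recovery set $\cR_i\subseteq[n]\setminus\{i\}$ with $|\cR_i|\le r$ and $H(C_i\mid C_{\cR_i})=0$.
\end{enumerate}
The scheme is \emph{linear} if $\Sigma=\ff_q$ and $C$ is an $\ff_q$-linear function of $S$ and an independent uniform vector. The \emph{capacity} is the largest $k$ possible over any alphabet.
\end{definition}

Put
\begin{equation}\label{eq:par}
g=\left\lceil\frac n{r+1}\right\rceil,\quad e=g(r+1)-n,\quad
t=\left\lfloor\frac m{r+1}\right\rfloor+1,\quad \sigma=t(r+1)-m-1,\quad K=m-t+1 .
\end{equation}
Then $0\le e,\sigma\le r$, and $t\le g$ unless $m=n$ and $e=0$. The bound \eqref{eq:AM} reads $k\le K-\ell$. We call a scheme \emph{tight} if $k=K-\ell\ge1$.

\begin{definition}
The triple $(n,m,r)$ is \emph{admissible} if there is a loopless multigraph with $g$ vertices and $e$ edges in which no $t$ vertices span more than $\sigma$ edges. Set $K^*=K$ in this case and $K^*=K-1$ otherwise.
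\end{definition}

\begin{theorem}\label{thm:cap}
The capacity is $\max\{K^*-\ell,0\}$. It is attained by a linear scheme with $\log q=O(\min\{n,\,r^2+r\log n\})$.
\end{theorem}

For example, $(5,5,2)$ is not admissible. Its capacity for $\ell\le 3$ is $3-\ell$, while \eqref{eq:AM} allows $4-\ell$.

\subsection{Bounds}

Fix a scheme and its recovery sets. For $v=1,\dots,g$ choose $i_v\notin\Lambda_1\cup\dots\cup\Lambda_{v-1}$ and put $\Lambda_v=\{i_v\}\cup\cR_{i_v}$. This is possible because $(g-1)(r+1)<n$. The shares satisfy a relation
\[
c_{i_v}=\phi_v(c_{\cR_{i_v}}),\qquad \phi_v:\Sigma^{\cR_{i_v}}\to\Sigma ,
\]
which we call \emph{equation $v$}. For $T\subseteq[g]$ let $\Lambda_T=\bigcup_{v\in T}\Lambda_v$, and let $d_x(T)$ be the number of $v\in T$ with $x\in\Lambda_v$. The \emph{excess} of $T$ is
\begin{equation}\label{eq:ex}
\ex(T)=|T|(r+1)-|\Lambda_T|=\sum_{v\in T}(r+1-|\Lambda_v|)+\sum_{x\in[n]}(d_x(T)-1)^+ .
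\end{equation}
It is nonnegative and monotone in $T$, and $\ex([g])\ge e$.

\begin{lemma}\label{lem:ent}
Suppose $k>0$, $\Lambda_T\subseteq M\subseteq[n]$ and $|M|\ge m$. Let $\Omega\subseteq\Sigma^M$ be the solution set of the equations $v\in T$. Then $|\Omega|=q^{|M|-|T|}$ and $k+\ell\le|M|-|T|$.

If equality holds, then $C_M$ is uniform on $\Omega$. Moreover, writing $S=F(C_M)$, the map $c\mapsto(F(c),c_J)$ is injective on $\Omega$ for every $\ell$-set $J\subseteq M$ such that $C_J$ is uniform on $\Sigma^J$.
\end{lemma}

\begin{proof}
Let $I=M\setminus\{i_v:v\in T\}$. Solving the equations in increasing order shows that restriction is a bijection $\Omega\to\Sigma^I$. So $C_I$ determines $S$, which forces $|I|>\ell$. For every $\ell$-set $J\subseteq I$,
\[
k=H(S\mid C_J)\le H(C_{I\setminus J}\mid C_J)\le |I|-\ell .
\]
Under equality, $C_{I\setminus J}$ is uniform and independent of $C_J$. Choosing $J$ to avoid a given $i\in I$ yields $H(C_i\mid C_{I\setminus\{i\}})=1$, so $C_I$ is uniform by the chain rule. Finally, if $C_J$ is uniform, then by security $(S,C_J)$ takes $q^{k+\ell}=|\Omega|$ values.
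\end{proof}

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:cap}]
Assume $k>0$. Any $t-1$ of the sets $\Lambda_v$ fit in an $m$-set, so $k+\ell\le K$. If a $t$-set $T$ has $\ex(T)>\sigma$, then $|\Lambda_T|\le m$, and so $k+\ell\le K-1$.

Now enlarge the recovery sets to size exactly $r$ before choosing the $\Lambda_v$. For each share lying in $d\ge2$ of these sets, join their $d$ indices by a tree. The resulting multigraph on $[g]$ has $\ex([g])\ge e$ edges, and each $T$ spans at most $\ex(T)$ of them. If $(n,m,r)$ is not admissible, some $t$-set therefore has excess above $\sigma$.
\end{proof}

This argument uses only $H(S)=k$, so a non-integral secret entropy does not help. We record a consequence that holds for any choice of recovery sets. In a tight scheme with $t\le g$,
\begin{equation}\label{eq:tight}
\ex(T)\le\sigma\qquad\text{whenever } |T|\le t .
\end{equation}
For such $T$ and $v\in T$ we get $|\Lambda_T|-|\Lambda_{T\setminus\{v\}}|\ge r+1-\sigma\ge1$. Thus $\Lambda_v$ contains a share $x$ with $d_x(T)=1$. We call such a share \emph{private in $T$}.

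\subsection{Constructions}

\begin{proof}[Proof of achievability in Theorem~\ref{thm:cap}]
Assume $K^*>\ell$. Take a loopless multigraph on $[g]$ with $e$ edges, witnessing admissibility if possible. Create one share for each edge, and $r+1-\deg v\ge1$ private shares at each vertex $v$. This gives $n$ shares. Let $\Lambda_v$ consist of the $r+1$ shares at $v$.

Let $q=2^n$ and let $\omega$ generate $\ff_q^*$. Define a parity check $a_v$ supported on $\Lambda_v$ as follows. Private shares have coefficient $1$. The $j$th edge $uv$ has coefficient $1$ in $a_u$ and $-\omega^{2^{j-1}}$ in $a_v$. These checks are independent, and they define a code $\cL$ with locality $r$.

We claim that the restriction $\cL_M$ has dimension at least $K^*$ for every $m$-set $M$. Let $Y$ be the space of $y\in\ff_q^g$ for which $\sum_v y_va_v$ is supported in $M$, and let $d=\dim Y$. Then $\dim\cL_M=m-d$. Let $T$ be the union of the supports of the vectors in $Y$. A share in $E=\Lambda_T\setminus M$ must be an edge $uv$ inside $T$, and it imposes $y_u=\omega^{2^{j-1}}y_v$. Around a cycle these relations give $y_v=\omega^by_v$ with $0<|b|<2^e\le q-1$, which is impossible for $v\in T$. Hence $E$ is a forest and $d\le|T|-|E|$. If $T$ spans $e(T)\le r$ edges, then
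\[
m\ge|\Lambda_T|-|E|\ge |T|r-e(T)+d .
\]
Suppose $d\ge t$. Then $|T|\ge t+1$ would give $m\ge t(r+1)$, which is false. So $d=|T|=t$ and $e(T)\ge\sigma+1$. Thus $d\le t$ always, and $d\le t-1$ in the admissible case. The claim follows.

Choose $b_1,\dots,b_{K^*}\in\cL$ independently and uniformly. We require them to be independent on every $m$-set, and we require $b_1,\dots,b_\ell$ to span $\cL_J$ on every $\ell$-set $J$. Each condition says that a uniformly random matrix has full rank, so it fails with probability less than $1/(q-1)$. There are at most $2^n-1$ conditions, so all can be met. Encode by $C=\sum_i z_ib_i$, where $z_1,\dots,z_\ell$ are uniform and the other $z_i$ form the secret. Recovery and locality are clear. Given the secret, $C_J$ is uniform on $\cL_J$, which proves security.

If $g<2e$, then $n=O(r^2)$ and we are done. Otherwise take the multigraph to be a matching. This choice is optimal, because for $t\le g$ any multigraph with $e$ edges has $t$ vertices spanning at least $\min\{e,\lfloor t/2\rfloor\}$ of them. There are now no cycles, so we may take $\omega=1$ and work in any characteristic. Fix a prime $p$ with $g<p\le2g$. Then $\cL$ has a block-diagonal generator matrix $G$ over $\ff_p$, with at most $g$ blocks of at most $2r-1$ rows each.

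For these block sizes, linearized Reed--Solomon codes \cite[Sec.~II]{MK} provide a square matrix $V$ over $\ff_{p^{2r-1}}$ with the following property. For every $j$ and every invertible block-diagonal $A$ over $\ff_p$, the first $j$ rows of $VA$ generate an MDS code. Let $b_i$ be the $i$th row of $VG$. On any set $J$ the vectors $b_1,\dots,b_j$ have rank $\min\{j,\dim\cL_J\}$, as is seen by extending a maximal independent set of columns of $G$ in $J$ to such an $A$. Both requirements therefore hold with $q\le(2g)^{2r-1}$.
\end{proof}

\section{Size of a share at capacity}\label{sec:size}

For admissible parameters with $\ell<K$, the capacity-achieving schemes are exactly the tight ones. We first bound $q$ in terms of a graph formed by the repair equations. We then show that the parameters force this graph to contain many suitable cycles.

\subsection{A bound from the repair equations}

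Call $x\in\Lambda_v$ \emph{solvable at $v$} if equation $v$ has exactly one solution $c_x$ for every assignment to $\Lambda_v\setminus\{x\}$. For $T\subseteq[g]$ define a multigraph $\Gamma_T$ on $T\cup\{*\}$ whose edges are shares:
\begin{itemize}
\item a share with $d_x(T)=2$ that is solvable at both $u,v\in T$ is an edge $uv$;
\item a share with $d_x(T)=1$ that is solvable at $v\in T$ is an edge $v*$.
\end{itemize}
Cycles are regarded as edge sets, and two parallel edges form a cycle. The \emph{cycle rank} of an edge set is the least number of edges whose removal leaves a forest.

\begin{proposition}\label{prop:key}
Consider a tight scheme and a set $T$ of size $t-1$ such that every $v\in T$ is adjacent to $*$ in $\Gamma_T$. Let $2\le h\le k$, and let $U_1,\dots,U_h\subseteq T$ be disjoint sets of total size at most $\ell/(r+1)$. Suppose that each $U_i\cup\{*\}$ carries a family $\cP_i$ of $N$ cycles through $*$, any two of which have a union of cycle rank at most $h$. Then
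\[
q\ge \frac N{h-1}.
\]
\end{proposition}

For a linear scheme the cycles give points of a projective space, and the proof below reduces to the hyperplane argument of \cite{GGY}. In general we replace hyperplanes by common eigenvectors of averaging operators.

\begin{proof}
Take an $m$-set $M\supseteq\Lambda_T$. Lemma~\ref{lem:ent} holds with equality and supplies $\Omega$ and $F$. We have $|\Omega|=q^K$, and each fiber of $F$ has $q^\ell$ points. For $E\subseteq M$, an \emph{$E$-class} is a maximal subset of $\Omega$ whose points agree outside $E$. Let $\Pi_E$ be the orthogonal projection on $\mathbb R^\Omega$ that averages over $E$-classes.

\emph{Step 1: classes on which $F$ is injective.} Let $D$ be a spanning tree of $\Gamma_T$. Solving from the leaves towards $*$ shows that restriction is a bijection $\Omega\to\Sigma^{M\setminus D}$. If $|E\setminus D|\le k$, there is an $\ell$-set $J\subseteq M\setminus(D\cup E)$, and $C_J$ is uniform. By Lemma~\ref{lem:ent}, $F$ is then injective on each $E$-class.

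Put $U=\bigcup_iU_i$, and let $D_0$ contain one edge $v*$ for each $v\in T\setminus U$. At least $m-\ell-(t-1)=k$ shares of $M$ lie outside $\Lambda_U\cup D_0$. Let $B$ consist of $D_0$ and $k-h$ of these shares. Then $B\cap\Lambda_U=\emptyset$, and every $B$-class has $q^{k-h}$ points.

Suppose that $E$ is an edge set on $U\cup\{*\}$ of cycle rank at most $h$. A maximal forest of $E$, together with $D_0$, extends to a spanning tree $D$, and $|(E\cup B)\setminus D|\le k$. Hence $F$ is injective on each $(E\cup B)$-class.

\emph{Step 2: traces.} Let $P$ be a cycle through $*$. There is no equation at $*$, so any value on one edge of $P$ propagates uniquely along $P$ in both directions. Each $P$-class therefore has exactly $q$ points, and any two of them differ on every edge of $P$.

If $P_i\in\cP_i$, then $B,P_1,\dots,P_h$ are disjoint, and no equation in $T$ involves two of them. The classes of their union are Cartesian products, so their projections commute.

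Let $Q$ be the orthogonal projection onto the functions of $F$ with mean zero. Its entries are
\[
Q(c,c')=q^{-\ell}\,\mathbf 1[F(c)=F(c')]-q^{-K}.
\]
Let $W$ be one of the following products of $j$ projections: the identity ($j=0$); $\Pi_P$ with $P\in\cP_i$ ($j=1$); $\Pi_P\Pi_{P'}$ with distinct $P,P'\in\cP_i$ ($j=2$); or $\Pi_{P_1}\cdots\Pi_{P_h}$ with $P_i\in\cP_i$ ($j=h$).

The matrix $\Pi_BW$ is the transition matrix of a walk with $j+1$ steps. The walk returns to its start only if every step stays put. This is clear when the sets are disjoint. For $P\ne P'$, a move within a $P$-class changes an edge of $P\setminus P'$, which no other step restores. So every diagonal entry of $\Pi_BW$ equals $q^{-(k-h)-j}$. By Step 1, the walk never ends at a different point with the same value of $F$. Consequently
\begin{equation}\label{eq:trace}
\tr(Q\,\Pi_BW)=q^{-\ell}q^{K}q^{-(k-h)-j}-1=q^{h-j}-1 .
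\end{equation}

\emph{Step 3: the second moment.} Put $A_i=\sum_{P\in\cP_i}\Pi_P$. The operators $\Pi_B,A_1,\dots,A_h$ are positive semidefinite and commute. Take an orthonormal basis of the range of $\Pi_B$ consisting of common eigenvectors. Choose a basis vector $f$ with probability $\langle f,Qf\rangle/(q^h-1)$. These numbers are nonnegative, and they sum to $1$ by \eqref{eq:trace}. Let $Z_i\ge0$ be the eigenvalue of $A_i$ on $f$. With
\[
\alpha=\frac{q^{h-1}-1}{q^h-1},\qquad \beta=\frac{q^{h-2}-1}{q^h-1}\le\alpha^2,
\]
equation \eqref{eq:trace} gives
\[
\mathbb E Z_i=N\alpha,\qquad \mathbb E Z_i^2=N\alpha+N(N-1)\beta,\qquad \mathbb E[Z_1\cdots Z_h]=0 .
\]
By Cauchy--Schwarz and $(1-\alpha)/\alpha\le q$,
\[
\Pr(Z_i>0)\ge\frac{(\mathbb EZ_i)^2}{\mathbb EZ_i^2}\ge\frac N{N+(1-\alpha)/\alpha}\ge\frac N{N+q}.
\]
Some $Z_i$ vanishes with probability one. The union bound gives $1\le hq/(N+q)$, as required.
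\end{proof}

A nonlinear repair equation need not be solvable for each of its variables. The next lemma shows when tightness forces this.

\begin{lemma}\label{lem:solv}
In a tight scheme, let $|T|=t$ and $\ex(T)=\sigma$. If $v\in T$ and $x\in\Lambda_v$ is private in $T$, then $x$ is solvable at $v$.
\end{lemma}

\begin{proof}
The set $M=\Lambda_T$ has $m+1$ elements. Lemma~\ref{lem:ent} holds with equality for both $(T,M)$ and $(T\setminus\{v\},M\setminus\{x\})$. The two solution sets are the supports of $C_M$ and $C_{M\setminus\{x\}}$, and both have $q^K$ points. Deleting coordinate $x$ is therefore a bijection between them. Since $x$ occurs in no other equation of $T$, equation $v$ has exactly one solution $c_x$ for every value that $C_{\Lambda_v\setminus\{x\}}$ takes.

It remains to see that all values are taken. Choose a share $x_u\in\Lambda_u$ private in $T$ for each $u\in T$, with $x_v=x$. Apply the previous paragraph to each $x_u$. It shows that the other $K$ shares of $M$ determine $C_M$, so they are jointly uniform. They include $\Lambda_v\setminus\{x\}$.
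\end{proof}

A first consequence is a bound of the order obtained in \cite{GGY}, now without linearity.

\begin{corollary}\label{cor:div}
If $r+1$ divides both $n$ and $m+1$, then every tight scheme with $k\ge3$ has
$q\ge\frac12\big\lfloor\frac{\ell}{3(r+1)}\big\rfloor\binom{r+1}2$.
\end{corollary}

\begin{proof}
Here $\sigma=0$ and $t\le g$. By \eqref{eq:tight} and Lemma~\ref{lem:solv}, each vertex of a $(t-1)$-set $T$ has $r+1$ edges to $*$. Apply Proposition~\ref{prop:key} with $h=3$ and $|U_i|=\lfloor\ell/(3r+3)\rfloor$, using all cycles of length two.
\end{proof}

Overlapping sets $\Lambda_v$ give many more cycles. The \emph{$b$-necklace} consists of disjoint triangles $u_iv_iw_i$, $1\le i\le b$, and the edges $v_iu_{i+1}$, $1\le i<b$. It has maximum degree at most $3$. Any subdivision of it has $2^b$ paths between the ends $u_1$ and $v_b$. Joining the ends to $*$ turns these into $2^b$ cycles in a graph of cycle rank $b+1$.

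Let $T$ and $h$ be as in Proposition~\ref{prop:key}. If $\Gamma_T-*$ contains $h$ disjoint subdivided $(h-1)$-necklaces, on at most $\ell/(r+1)$ vertices in total, it follows that
\begin{equation}\label{eq:neck}
q\ge\frac{2^{h-1}}{h-1}.
\end{equation}

\begin{lemma}\label{lem:graph}
For every $\eta\in(0,1)$ there is $\gamma_\eta\in(0,1)$ with the following property. Let $g\ge2$ and $2\le h\le\gamma_\eta\sqrt g/\log g$. Every graph on at most $g$ vertices satisfies one of the following.
\begin{enumerate}
\item[(a)] It contains $h$ disjoint subdivided $(h-1)$-necklaces, with at most $\eta g$ vertices in total.
\item[(b)] Deleting at most $\eta g$ vertices leaves components of at most $\sqrt g\log^2g$ vertices each.
\end{enumerate}
\end{lemma}

The lemma is proved in the Appendix.

\subsection{Arbitrary schemes}

\begin{theorem}\label{thm:main}
For every $\varepsilon>0$ there is $\gamma>0$ such that the following holds for all sufficiently large $z$ and all $r\ge256z$. There is an admissible triple $(n,m,r)$, with $z/2\le g\le z$ and $K=(1-o(1))n$ as $z\to\infty$, for which every capacity-achieving scheme with $\varepsilon n\le\ell\le K-\sqrt g$ satisfies
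\[
\log q\ge\gamma\,\frac{\sqrt g}{\log g}.
\]
In particular, $z=r/256$ gives $n=\Theta(r^2)$ and $\log q=\Omega(n^{1/4}/\log n)$.
\end{theorem}

We use the following case of a theorem of Lazebnik, Ustimenko and Woldar \cite{LUW}. For every prime power $D$ and every $j\ge1$ there is a $D$-regular graph with girth at least $4j+4$ and at most $2D^{3j}$ vertices.

\begin{proof}
\emph{Step 1: parameters.} Let $D=512$. Let $j$ be the largest integer with $2D^{3j}\le z$, and put $s=4j$. Disjoint copies of the above graph form a $D$-regular graph of girth greater than $s$ on some number $g\in[z/2,z]$ of vertices. Note that $g=\Theta(2^{27j})$. Set
\[
e=256g,\qquad t=g-s,\qquad\sigma=e-(D-1)s-1 ,
\]
and define $n=g(r+1)-e$ and $m=t(r+1)-\sigma-1$. Since $0\le\sigma\le e\le r$, this agrees with \eqref{eq:par}. Also $K=tr-\sigma=(1-o(1))n$.

Any $s$ vertices of the graph span a forest, so they meet at least $Ds-(s-1)$ edges. The other $t$ vertices span at most $\sigma$ edges. Thus $(n,m,r)$ is admissible.

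\emph{Step 2: every tight scheme is nearly regular.} Take any tight scheme, with its recovery sets enlarged to size $r$. Write $d_x=d_x([g])$ and $\ex([g])=e+\Delta$, where $\Delta\ge0$. Let $\deg v$ count the shares $x\in\Lambda_v$ with $d_x\ge2$. For an $s$-set $W$, let $a(W)$ count the shares with $d_x(W)=d_x\ge2$. By \eqref{eq:ex},
\[
\ex([g])-\ex([g]\setminus W)=\sum_{v\in W}\deg v-a(W).
\]
Hence \eqref{eq:tight} gives
\begin{equation}\label{eq:W}
\sum_{v\in W}(\deg v-D)\ge a(W)-(s-1)+\Delta ,
\end{equation}
with equality exactly when $\ex([g]\setminus W)=\sigma$. Counting incidences gives
\begin{equation}\label{eq:sum}
\sum_{v\in[g]}(\deg v-D)+\sum_x(d_x-2)^+=2\Delta .
\end{equation}

Averaging \eqref{eq:W} over $W$ and using \eqref{eq:sum} yields $2\Delta s/g\ge\Delta-s+1$, so $\Delta\le2s$. By \eqref{eq:W}, fewer than $s$ vertices have degree below $D$. So \eqref{eq:sum} implies
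\[
\sum_v(\deg v-D)^++\sum_x(d_x-2)^+\le(D+4)s .
\]
Call $v$ \emph{normal} if $\deg v=D$ and $\Lambda_v$ has no share with $d_x\ge3$. Since $d\le3(d-2)$ for $d\ge3$, only $O(s)$ vertices are not normal, and their total degree is $O(s)$.

Let $G_0$ be the multigraph on the normal vertices whose edges are the shares common to two of them. It has $256g-O(s)$ edges and maximum degree $D$, and all but $O(s)$ of its vertices have degree $D$. By \eqref{eq:W}, any $s$ of its vertices span at most $s-1$ edges.

\emph{Step 3: large girth.} The $D$-regular components of $G_0$ with fewer than $s$ vertices have fewer than $s$ vertices in total. Otherwise one or more whole components, and possibly a connected piece of another, would form an $s$-set spanning at least $s$ edges. Only $O(s)$ components are not $D$-regular. So deleting all components with fewer than $s$ vertices loses $O(s^2)$ edges.

In what remains, a cycle of length at most $s$ would extend to a connected $s$-set with at least $s$ edges. So there is no such cycle. Now repeatedly delete vertices of degree at most one, which loses at most $g$ edges. The result is a graph $G_1$ with girth greater than $s$, minimum degree at least two, and at least $255g-O(s^2)$ edges.

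\emph{Step 4: solvability.} Let $W$ be the vertex set of a path on $s$ vertices in $G_1$. The left side of \eqref{eq:W} is zero and $a(W)=s-1$. So $\Delta=0$ and $\ex([g]\setminus W)=\sigma$.

Let $x=uv$ be an edge of $G_1$. Continuing from $u$ through $v$ without backtracking gives such a path that starts at $v$ and avoids $u$. Then $x$ is private in $[g]\setminus W$, and Lemma~\ref{lem:solv} shows that it is solvable at $u$. By symmetry it is solvable at $v$.

Fix one such $W$, and let $T$ be any $(t-1)$-subset of $[g]\setminus W$. Each $v\in T$ has a share that is private in $[g]\setminus W$, and hence solvable at $v$. So $v$ is adjacent to $*$ in $\Gamma_T$. Moreover, $G_1[T]$ is a subgraph of $\Gamma_T$ with at least $254g$ edges.

\emph{Step 5: necklaces.} Apply Lemma~\ref{lem:graph} to $G_1[T]$ with $\eta=\min\{\varepsilon/2,1/8\}$ and $h=\lfloor\gamma_\eta\sqrt g/\log g\rfloor\le k$.

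Suppose that (b) holds. A graph with girth greater than $4j$ and minimum degree at least $129$ has more than $128^{2j}=2^{14j}$ vertices. For large $j$ this exceeds $\sqrt g\log^2g=O(2^{13.5j}j^2)$. So every nonempty subgraph of a remaining component has a vertex of degree at most $128$. Then $G_1[T]$ has at most $D\eta g+128g\le192g$ edges, a contradiction.

Thus (a) holds. Since $\eta g(r+1)\le2\eta n\le\ell$, the bound \eqref{eq:neck} applies and proves the theorem.
\end{proof}

\subsection{Linear schemes}

The special parameters above served to force solvability. For linear schemes solvability is automatic, and a much wider range can be treated. Put $\tau=t/g$ and $\psi(\tau)=(3\tau^2-\tau^3)/2$.

\begin{theorem}\label{thm:lin}
For every $\varepsilon>0$ there is $\gamma>0$ such that the following holds for all sufficiently large $g$. Suppose that
\begin{equation}\label{eq:window}
e\ge g/\varepsilon^2\qquad\text{and}\qquad\tau^2+\varepsilon\le\sigma/e\le\psi(\tau)-\varepsilon .
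\end{equation}
Then $(n,m,r)$ is admissible, and every linear capacity-achieving scheme with $\varepsilon n\le\ell\le K-\sqrt g$ satisfies
\[
\log q\ge\gamma\,\frac{\sqrt g}{\log g}\,\log\Big(2+\frac e{g^2}\Big).
\]
\end{theorem}

If also $e\ge\varepsilon r$, this gives $q\ge n^{\Omega(\sqrt g/\log^2g)}$, which is superpolynomial whenever $g\to\infty$. To see how often the hypotheses hold, let $g\to\infty$ and $r/g\to\infty$, and choose $(n,m)$ uniformly subject to $\lceil n/(r+1)\rceil=g$ and $m\le n$. Then $(e/r,\sigma/r,\tau)$ is asymptotically uniform on the unit cube. As $\varepsilon\to0$, the limiting fraction of pairs covered tends to $\frac12\int_0^1(\psi(\tau)-\tau^2)\,d\tau=1/48$.

\begin{proof}
Choose $e$ edges independently and uniformly. By Hoeffding's inequality, a given $t$-set spans more than $(\tau^2+\varepsilon)e$ of them with probability at most $\exp(-2\varepsilon^2e)<2^{-g}$. Admissibility follows from the union bound.

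Take a linear tight scheme with inclusion-minimal recovery sets. Each equation can be taken linear with all coefficients nonzero, so every $x\in\Lambda_v$ is solvable at $v$. Let $\eta=\varepsilon/8$ and $\mu=\lceil\eta e/g^2\rceil$. Form a simple graph $G$ on $[g]$ by joining $u$ and $v$ if at least $\mu$ shares with $d_x([g])=2$ lie in $\Lambda_u\cap\Lambda_v$. At most $\eta e$ shares with $d_x([g])=2$ belong to non-adjacent pairs. Apply Lemma~\ref{lem:graph} to $G$ with $h=\lfloor\gamma_\eta\sqrt g/\log g\rfloor$.

Suppose that (b) holds, with deleted set $X$. Partition $[g]$ into the components of $G-X$ and the single vertices of $X$. Let $T_0$ contain each part independently with probability $p=\tau-2\eta$, which is positive because $\tau\ge\psi(\tau)\ge\varepsilon$. Put $T=T_0\cup X$. We compare each term of \eqref{eq:ex} for $T$ with the same term for $[g]$.
\begin{itemize}
\item A term of the first sum is retained with probability at least $p\ge\psi(p)$. So is the term of a share with $d_x([g])=2$ on an edge of $G$.
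\item If $d_x([g])=d\ge3$, then
\[
\mathbb E(d_x(T)-1)^+\ge dp-1+\Pr(d_x(T_0)=0)\ge dp-1+(1-p)^d\ge(d-1)\psi(p).
\]
The last step holds because $dp-1+(1-p)^d$ is convex in $d$, with values $0$ at $d=1$ and $2\psi(p)$ at $d=3$.
\end{itemize}
Hence $\mathbb E\ex(T)\ge(\psi(p)-\eta)\ex([g])$.

The variance of $|T_0|$ is at most $g^{3/2}\log^2g$, so Chebyshev's inequality gives $\Pr(|T|>t)\le\eta$ for large $g$. By \eqref{eq:tight}, $\mathbb E\ex(T)\le\sigma+\eta\ex([g])$. Since $\psi'\le3/2$ and $\ex([g])\ge e$, we obtain $\sigma\ge(\psi(\tau)-5\eta)e$. This contradicts \eqref{eq:window}.

So (a) holds. The necklaces occupy at most $\eta g\le\ell/(r+1)<t$ vertices, and hence lie in a set $T$ of size $t-1$. Every vertex of $T$ has a private share and is adjacent to $*$. Thus \eqref{eq:neck} holds.

Alternatively, fix one end-to-end path in each necklace, and on $h-1$ of its edges allow any of $\mu$ parallel shares. This gives $\mu^{h-1}$ cycles through $*$, any two of which have a union of cycle rank at most $h$. By Proposition~\ref{prop:key},
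\[
q\ge\frac{\max\{2,\mu\}^{h-1}}{h-1},
\]
and the stated bound follows.
\end{proof}

\appendix[Proof of Lemma~\ref{lem:graph}]

The argument follows the minor-or-separator method of Plotkin, Rao and Smith \cite{PRS}. Put
\[
\alpha=\frac\eta{8\log g},\qquad\rho=\lceil\log_{1+\alpha}g\rceil=O_\eta(\log^2g),\qquad w=3h(4\rho+1).
\]
For $\gamma_\eta$ small enough, $hw\le\eta g/2$ and $w/\alpha\le\sqrt g\log^2g$. Call a subdivided $(h-1)$-necklace \emph{small} if it has at most $w$ vertices.

\emph{Claim.} A graph on $\nu\le g$ vertices with no small necklace has a set of at most $\alpha\nu+w$ vertices whose deletion leaves components of size at most $2\nu/3$.

To prove the claim, maintain a partition of the vertices into sets $R,Z,X$ and some connected \emph{branch sets}. The branch sets represent distinct vertices of the necklace, and two of them are adjacent whenever the vertices they represent are. Initially $R$ contains everything. While $|R|>2\nu/3$ and some necklace vertex is unrepresented, perform the first applicable step.
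\begin{enumerate}
\item If a branch set has no neighbor in $R$, move it into $Z$. Its necklace vertex becomes unrepresented.
\item If a nonempty $Y\subseteq R$ with $|Y|\le|R|/2$ has at most $\alpha|Y|$ neighbors in $R\setminus Y$, move $Y$ into $Z$ and those neighbors into $X$.
\item Otherwise, balls in the graph induced on $R$ grow by a factor of at least $1+\alpha$ until they exceed $|R|/2$. So this graph has diameter at most $2\rho$. Take an unrepresented necklace vertex. For each of its at most three represented neighbors, choose a vertex of $R$ adjacent to the corresponding branch set. These vertices lie in a nonempty connected subset of $R$ of size at most $4\rho+1$. Remove that subset from $R$ and make it the new branch set.
\end{enumerate}
Each step shrinks $R$ or enlarges $Z$, so the process stops. Throughout, $|X|\le\alpha|Z|$, there are no edges between $Z$ and $R$, and the branch sets have at most $w$ vertices in total.

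If all necklace vertices were represented, the branch sets would contain the necklace as a minor. As its maximum degree is at most $3$, they would contain a subdivision of it, which is excluded. So the process stops with $|R|\le2\nu/3$. Delete $X$ and the branch sets. Before the last step we had $|Z|<\nu/3$. Each remaining component lies in that earlier $Z$, in the set $Y$ of the last step (if any), or in $R$. This proves the claim.

Now remove small necklaces from the given graph one at a time. If $h$ are found, (a) holds. Otherwise at most $\eta g/2$ vertices have been removed and no small necklace remains. Apply the claim repeatedly to components with more than $w/\alpha$ vertices. Splitting a component of size $\nu$ deletes at most $2\alpha\nu$ vertices. Each vertex belongs to at most $\log_{3/2}g\le2\log g$ components that get split. So at most $4\alpha g\log g=\eta g/2$ further vertices are deleted, and (b) holds. \qed

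\end{document}
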